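# Binary Outcome Panels with Unrestricted Feedback: Identification and Estimation from the Tail

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies short binary outcome panels with fixed effects and covariates that respond to past outcomes in an unrestricted way. With finitely supported covariates, the slope is known not to be point identified in standard models, whatever the number of periods $T$. We show that two periods suffice if the outcome is rare and non-persistent in some observable subpopulation. The argument combines Bayes' theorem with regular variation, leaves the link function unspecified outside its tail, and needs no special regressor. In regular Logit designs with bounded covariates the condition is also necessary: the identified set has diameter of exact order $\varrho^{T-1}$, where $\varrho$ is an observable measure of persistence. We propose a tail estimator, derive its limiting distribution, and prove that it attains the minimax rate. Extensions give the corresponding necessary and sufficient condition for the Probit model, and point identification of the Logit slope with Gaussian autoregressive or heavy-tailed covariates.

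## 1 Introduction

Covariates in binary outcome panels often react to the outcome. A lender cuts a credit limit after a missed payment, and a physician changes a treatment after a relapse. Such feedback violates strict exogeneity, on which conditional Logit and most other fixed effects methods for binary data rely.

To fix ideas, let $Y_t$ indicate that a borrower misses a payment in period $t$, and let $X_t$ collect the terms of the loan. Let $S$ be the information available at the start of the sample, including $X_1$ and, say, the borrower's wealth. Writing $H_t=(S,Y_1,X_2,\dots,Y_{t-1},X_t)$ for the history, the model is
$$
\mathbb P(Y_t=1\mid H_t,\alpha)=F(\alpha+X_t'\beta),\qquad t=1,\dots,T. \tag{1}
$$
The distribution of the unit effect $\alpha$ given $S$ is unrestricted. So is the feedback process, that is, the distribution of $X_{t+1}$ given $(H_t,Y_t,\alpha)$.

Whether $\beta$ can be recovered in this model is a long-standing question (Arellano and Honoré, 2001; Chamberlain, 2022). Bonhomme, Dano, and Graham (2023) ask under what conditions $\beta$ is point identified, and how wide its identified set is otherwise. For a binary covariate, they prove that identification fails for every $T$ in the Logit and most other familiar models, and they compute identified sets numerically. Bonhomme, Dano, and Graham (2025) show that the Logit model has no informative moment equality that is robust to both feedback and heterogeneity.

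We approach these questions with an idea of Liu and Wang (2025). They reverse the conditioning by Bayes' theorem and use regularly varying (RV) functions to obtain a power law for the odds in the tail, where heterogeneity becomes a multiplicative constant. Their panel analysis removes this constant by a conditional likelihood, which is invalid under feedback. We show that along suitable subpopulations $B_k$,
$$
\frac{\mathbb E\left[(1-Y_1)Y_2\,e^{(X_1-X_2)'\beta}\mid B_k\right]}{\mathbb P(Y_1=1\mid B_k)}\longrightarrow 1 \tag{2}
$$
for every feedback process. The difficulty is that $\alpha$ is unrestricted, so a rare outcome does not imply that the relevant units are in the tail of $F$. All the missed payments could come from a few risky borrowers. Bayes' theorem resolves this. If a missed payment is rarely followed by another, the posterior of the index given $Y_1=1$ lies in the tail, in every model that fits the data.

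Our first result uses (2) to point identify $\beta$ from two periods, with an unknown link and possibly discrete covariates. Our second result is a converse. In regular Logit designs, the identified set lies between two balls with radii proportional to $\varrho^{T-1}$, where
$$
\varrho=\operatorname*{ess\,inf}\ \min_{y\in\{0,1\}}\mathbb P(Y_2=y\mid Y_1=y,S). \tag{3}
$$
Hence $\beta$ is point identified if and only if $\varrho=0$, which answers both questions above for these designs. Our third result is the minimax rate of estimation when the subpopulations are defined by a heavy-tailed covariate. We also treat the Probit model and unbounded covariates.

**Related literature.** First, existing point identification results for binary panels with feedback rely on additional structure. Honoré and Lewbel (2002) use a special regressor that is conditionally independent of the unit effect. Arellano and Carrasco (2003) restrict the dependence between the effect and the covariates, and Pigini and Bartolucci (2022) restrict the feedback. Gao and Wang (2024) draw identifying power from stationarity given strictly exogenous covariates. Botosaru, Loh, and Muris (2026) characterize identified sets under sequential exogeneity with finitely supported covariates. See Bonhomme (2025) for a survey. To our knowledge, ours are the first point identification results for the Logit and Probit slopes under unrestricted feedback and heterogeneity that use neither a special regressor nor a strictly exogenous time-varying covariate.

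Second, the limit (2) is related to the quasi-differencing of Chamberlain (1992) and Wooldridge (1997) for multiplicative models. That device applies exactly to the exponential binary model of Al-Sadoon, Li, and Pesaran (2017), which is the exception noted by Bonhomme, Dano, and Graham (2023). Our moment function for $T>2$ truncates the classical unbiased estimator of the odds under inverse binomial sampling (DeGroot, 1959).

Third, our analysis belongs to the literature on identification at infinity (Chamberlain, 1986; Andrews and Schafgans, 1998; Khan and Tamer, 2010). Here the data themselves certify that the latent index is extreme, so no independence between a regressor and the unit effect is needed.

Section 2 establishes point identification, and Section 3 gives the converse. Section 4 studies estimation. Section 5 covers the Probit model and unbounded covariates, and Section 6 concludes. All proofs are in Appendix A.

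## 2 Identification from the tail

### 2.1 Baseline model and RV links

Throughout, $T\ge2$ is fixed, $X_t\in\mathbb R^K$, and $\beta$ belongs to a compact set $\mathbb B$. The covariates may include lagged outcomes and time dummies. The logistic cdf is $\Lambda$.

**Assumption 2.1 (Model).** Equation (1) holds with a real-valued $\alpha$, and $F$ is a continuous and strictly increasing cdf on $\mathbb R$.

We say that $(b,\tilde F)$ *fits the data* if some joint distribution of an effect $\tilde\alpha$ and the observables satisfies Assumption 2.1 with $(b,\tilde F,\tilde\alpha)$ in place of $(\beta,F,\alpha)$ and has the true observable marginal. For a class of links $\mathcal G$, the identified set $\mathcal I(\mathcal G)$ collects all $b\in\mathbb B$ such that $(b,\tilde F)$ fits the data for some $\tilde F\in\mathcal G$. For a known link we write $\mathcal I(F)$. Conditions imposed below on the true heterogeneity and feedback are never imposed on the competing distributions in this definition.

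Let $\mathcal F$ be the class of links in Assumption 2.1 such that, for all $v\in\mathbb R$,
$$
\frac{F(u+v)}{F(u)}\to e^{v}\qquad\text{as }u\to-\infty. \tag{4}
$$
Equivalently, $x\mapsto F(-\log x)$ is RV at infinity with index $-1$. The value of the index is a scale normalization: with index $-a$, our results identify $a\beta$. The class contains the logistic, Laplace, and complementary log-log links. Up to scale, it also contains the links obtained by taking logarithms in a threshold-crossing model with RV errors.

### 2.2 Point identification

A *tail sequence* is a sequence of events $B_k$ of positive probability, determined by $S$, such that $\|X_2-X_1\|$ is bounded on $B_k$ uniformly in $k$ and
$$
\mathbb P(Y_2=1\mid Y_1=1,B_k)\to0. \tag{5}
$$
Let $\mathcal N$ be the set of weak limits, along tail sequences, of the distribution of $X_1-X_2$ given $\{Y_1=0,Y_2=1\}\cap B_k$. Tail sequences and $\mathcal N$ depend only on the distribution of the observables.

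**Assumption 2.2 (Tail and relevance).** Suppose that:

(a) $F\in\mathcal F$.

(b) For each $b\in\mathbb B\setminus\{\beta\}$, some $\nu\in\mathcal N$ satisfies $\int e^{d'b}\nu(\mathrm dd)\ne\int e^{d'\beta}\nu(\mathrm dd)$.

Condition (b) asks for covariate variation in the tail. It holds if, for each direction $\omega\neq0$, some $\nu\in\mathcal N$ makes $\omega'd$ either nonnegative or nonpositive, and not identically zero. This happens when tail units can start at the boundary of the covariate support and then move away from it.

**Theorem 2.1 (Point identification).** *Suppose Assumptions 2.1 and 2.2(a) hold. Then every $b\in\mathcal I(\mathcal F)$ satisfies (2), with $b$ in place of $\beta$, along every tail sequence. If Assumption 2.2(b) also holds, then $\mathcal I(\mathcal F)=\{\beta\}$.*

**Remark 2.1.** Let $Z$ be an extreme covariate contained in $S$. By Bayes' theorem,
$$
\mathbb P(Y_2=1\mid Y_1=1,Z>z)=\frac{\mathbb P(Z>z\mid Y_1=Y_2=1)}{\mathbb P(Z>z\mid Y_1=1)}\,\mathbb P(Y_2=1\mid Y_1=1).
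$$
If both survival functions are RV, then (5) holds whenever the numerator has the larger Pareto exponent. This can be examined by comparing two log-log plots. The variable $Z$ may be time invariant and arbitrarily dependent on $\alpha$.

**Remark 2.2.** Consider the scalar binary covariate of Bonhomme, Dano, and Graham (2023), and a tail sequence with $B_k\subset\{X_1=0\}$. If $\mathbb P(X_2=1\mid Y_1=0,Y_2=1,B_k)$ is bounded away from zero, then (2) gives
$$
\beta=\lim_{k\to\infty}\log\frac{\mathbb P(Y_1=0,X_2=1,Y_2=1\mid B_k)}{\mathbb P(Y_1=1\mid B_k)-\mathbb P(Y_1=0,X_2=0,Y_2=1\mid B_k)}.
$$
This is consistent with their negative result. In their model $S=X_1$ takes two values, so no tail sequence exists.

## 3 Necessity and the size of the identified set

We now show that rare and non-persistent outcomes are needed for identification with bounded covariates.

**Assumption 3.1 (Regular design).** There are a function $m$, a constant $M\geq1$, and disjoint compact intervals $I_1<I_2<I_3$ such that, with $A=\alpha-m(S)$:

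(a) $\mathbb E[e^{T|A|}\mid S]\le M$, and $\mathbb P(A\in I_j\mid S)\ge1/M$ for $j=1,2,3$.

(b) $\|X_t\|\le M$ for all $t$. For $t\ge2$, the distribution of $X_t$ given $(H_{t-1},Y_{t-1},\alpha)$ has a density between $1/M$ and $M$ with respect to a probability kernel $Q_t(\cdot\mid H_{t-1},Y_{t-1})$.

(c) For $t\geq2$, the variance of $X_t'\beta$ under $Q_t$ is at least $1/M$.

Condition (a) leaves the location $m(S)$ free and allows Gaussian or discrete $A$. It parallels the requirement of three support points in Bonhomme, Dano, and Graham (2023). Conditions (b) and (c) make the feedback nondegenerate. They exclude the case $X_t=Y_{t-1}$, where the Logit slope is known to be identified.

**Assumption 3.2 (Covariate support).** Suppose that:

(a) A compact set $\mathcal X$ contains every $X_t$ and is almost surely the support of $X_1$ given $m(S)$.

(b) The variance matrix of $X_2$ under $Q_2$ has eigenvalues at least $1/M$.

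This assumption supplies the relevant covariate variation. It is not used for non-identification.

**Theorem 3.1 (Logit: identified set).** *Suppose Assumptions 2.1 and 3.1 hold with $F=\Lambda$ and $\beta\in\operatorname{int}\mathbb B$. There are constants $c,C>0$, depending only on $(M,T,K,I_1,I_2,I_3,\mathbb B,\beta)$, such that:*

*(a) $\mathcal I(\Lambda)\supset\{b:\|b-\beta\|\le c\varrho^{T-1}\}$.*

*(b) If Assumption 3.2 also holds, then $\mathcal I(\Lambda)\subset\{b:\|b-\beta\|\le C\varrho^{T-1}\}$.*

*In the latter case, $\beta$ is point identified if and only if $\varrho=0$, and this holds if and only if $m(S)$ is not essentially bounded.*

Additional periods shrink the identified set, but the criterion for point identification is the same for all $T\ge2$. Part (a) covers continuous as well as discrete covariates. Its proof constructs the competing model explicitly, one period at a time. Each period enlarges the required change in the feedback process by a factor of order at most $1/\varrho$, which explains the exponent $T-1$.

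Part (b) rests on the moment function
$$
g(b)=Y_1-(1-Y_1)\sum_{t=2}^TY_2\cdots Y_t\,e^{(X_1-X_t)'b}. \tag{6}
$$
For bounded covariates, we show that every $b\in\mathcal I(\Lambda)$ satisfies the observable inequalities
$$
0\le\mathbb E[g(b)\mid S]\le C\,\mathbb P(Y_1=\dots=Y_T=1\mid S). \tag{7}
$$

## 4 Estimation and asymptotic properties

Suppose we observe $n$ i.i.d. units, and $S$ contains an extreme covariate $Z\ge1$ whose large values make $Y_t=1$ rare. A time-varying extreme covariate $Z_t$ with bounded growth rates is also covered. We then set $Z=Z_1$, absorb the effect of $\log Z_1$ into $\alpha$, and include $\log(Z_t/Z_1)$ in $X_t$.

Given instruments $w(S)\in\mathbb R^J$ with $\|w\|\le1$ and a threshold $z_n$, the tail estimator is
$$
\hat\beta\in\arg\min_{b\in\mathbb B}\|\bar g(b)\|,\qquad \bar g(b)=\frac1n\sum_{i=1}^n w(S_i)g_i(b)\mathbf 1\{Z_i>z_n\}.
$$
Let $\mathbb B$ be convex with nonempty interior. Fix $\kappa,\gamma>0$, $\rho\in(0,\infty]$, and $M\geq1$, and let $\mathcal P$ be the class of models satisfying the next assumption.

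**Assumption 4.1 (Estimation).** Suppose that:

(a) Assumption 2.1 holds, and $\|X_t\|\le M$ for all $t$.

(b) $\mathbb P(Z>z)\le Mz^{-\kappa}$ for $z\ge1$, and $\mathbb E[e^{TA}\mid S]\le M$, where $A=\alpha+\gamma\log Z$.

(c) $\left|\log\frac{F(u)}{1-F(u)}-u\right|\le Me^{\rho u}$ for $u\le0$. The case $\rho=\infty$ means $F=\Lambda$.

(d) For all $z\ge M$ and $b\in\mathbb B$,
$$
\left\|\mathbb E\left[w(S)(1-Y_1)Y_2\left(e^{(X_1-X_2)'b}-e^{(X_1-X_2)'\beta}\right)\mathbf 1\{Z>z\}\right]\right\|\ge \frac{z^{-\kappa-\gamma}}{M}\|b-\beta\|.
$$

In condition (b), $\kappa$ plays the role of the Pareto exponent of $Z$, and $\kappa+\gamma$ that of $Z$ given $Y_1=1$. Condition (c) is a second-order version of (4). Condition (d) is a quantitative version of Assumption 2.2(b).

Define $r=\min\{\rho,T-1\}$, $\xi_n=z_n^{-\kappa-\gamma}$, and $G(b)=\mathbb E\bar g(b)$. Also let
$$
\Gamma_n=\xi_n^{-1}\,\partial G(\beta)/\partial b',\qquad \Omega_n=\xi_n^{-1}\operatorname{Var}\left(w(S)g(\beta)\mathbf 1\{Z>z_n\}\right),
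$$
and $V_n=(\Gamma_n'\Gamma_n)^{-1}\Gamma_n'\Omega_n\Gamma_n(\Gamma_n'\Gamma_n)^{-1}$.

**Theorem 4.1 (Tail estimator).**

*(a) There are constants $C$ and $z_0$ such that, for $z_n\ge z_0$,*
$$
\sup_{\mathcal P}\mathbb E\|\hat\beta-\beta\|^2\le C\left\{z_n^{-2\gamma r}+(n\xi_n)^{-1}\right\}.
$$
*With $z_n=n^{1/(2\gamma r+\gamma+\kappa)}$, the bound is of order $n^{-2\gamma r/(2\gamma r+\gamma+\kappa)}$.*

*(b) Fix a model in $\mathcal P$ with $\beta\in\operatorname{int}\mathbb B$. Suppose $n\xi_n\to\infty$, $n\xi_nz_n^{-2\gamma r}\to0$, and the eigenvalues of $\Omega_n$ are bounded away from zero. Then*
$$
\sqrt{n\xi_n}\,V_n^{-1/2}(\hat\beta-\beta)\xrightarrow{d}N(0,I_K).
$$

The matrix $V_n/(n\xi_n)$ is the usual GMM sandwich, in which $\xi_n$ cancels. The next theorem shows that the rate in part (a) cannot be improved. Let $\iota_1,\dots,\iota_K$ be the standard basis of $\mathbb R^K$.

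**Theorem 4.2 (Minimax lower bound).** *Let $w(S)$ collect the indicators of $X_1=x$ for $x\in\{0,\iota_1,\dots,\iota_K\}$. For every sufficiently large $M$, there is $c>0$ such that, for all large $n$,*
$$
\inf_{\tilde\beta}\sup_{\mathcal P}\mathbb E\|\tilde\beta-\beta\|^2\ge c\,n^{-2\gamma r/(2\gamma r+\gamma+\kappa)},
$$
*where the infimum is over all estimators.*

**Remark 4.1.** The term $T-1$ in $r$ is the cost of feedback, and $\rho$ is the cost of not knowing the link. When $\rho\ge T-1$, knowing that the link is logistic does not improve the rate. For $\kappa=\gamma=1$, the Logit slope can be estimated at rate $n^{-1/4}$ with two periods, $n^{-1/3}$ with three, and $n^{-2/5}$ with five.

## 5 Extensions

### 5.1 Probit and other thin-tailed links

The normal cdf violates (4) because its tail decays too quickly. In that case, Bayes' theorem locates the index directly.

**Assumption 5.1 (Thin tails).** Suppose that:

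(a) $F$ has a positive and continuously differentiable density $f$, and $f'/f$ is strictly decreasing.

(b) For each $v>0$, both $F(u+v)/F(u)$ and $\{1-F(-u-v)\}/\{1-F(-u)\}$ diverge as $u\to-\infty$.

(c) The variable $A$ in Assumption 3.1 is bounded and independent of $S$.

Conditions (a) and (b) hold for the Probit link. Condition (c) concerns only the true distribution, and it leaves $m$ unrestricted.

**Theorem 5.1 (Thin-tailed links).** *Suppose Assumptions 2.1, 3.1, 3.2, and 5.1 hold, and $\beta\in\operatorname{int}\mathbb B$. If $\varrho=0$, then $\mathcal I(F)=\{\beta\}$. If $\varrho>0$, then $\mathcal I(F)$ contains a ball around $\beta$.*

### 5.2 Unbounded covariates

Large covariate changes provide a second source of identification. Let $\mathbb E_0$ denote expectation given $S$ and $Y_1=0$.

**Theorem 5.2 (Logit: unbounded covariates).** *Suppose Assumption 2.1 holds with $F=\Lambda$. Every $b\in\mathcal I(\Lambda)$ satisfies, almost surely,*
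$$
\left(\mathbb E_0\,e^{(X_2-X_1)'(\beta-b)/2}\right)^2\le\mathbb E_0[e^{\alpha}]\;\mathbb E_0[e^{-\alpha}]. \tag{8}
$$
*Consequently, $\mathcal I(\Lambda)=\{\beta\}$ if the following two conditions hold:*

*(a) $\mathbb E[e^{2|\alpha-m(S)|}\mid S]\le M$ for some function $m$ and constant $M$.*

*(b) $\operatorname{ess\,sup}\mathbb E_0\,e^{\omega'(X_2-X_1)}=\infty$ for every $\omega\ne0$.*

Condition (b) holds if the covariate innovations have heavy tails in every direction. It also holds in the Gaussian autoregressive design
$$
\alpha=\pi'X_1+A,\qquad X_2=\Phi X_1+\phi Y_1+\psi\alpha+U,
$$
where $S=X_1$, the variables $X_1$, $A$, and $U$ are independent and Gaussian, $U$ is independent of $(X_1,A,Y_1)$, and $\operatorname{Var}(X_1)$ and $\Phi+\psi\pi'-I_K$ are nonsingular. Indeed, $\mathbb E_0[\omega'(X_2-X_1)]$ equals $\omega'(\Phi+\psi\pi'-I_K)X_1$ plus a bounded term, so Jensen's inequality gives (b). Two periods therefore identify $\beta$ in this design, although the researcher does not know its form.

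**Remark 5.1.** Inequality (8) also shows that the nondegeneracy in Assumption 3.1(a) cannot be dropped. If $\alpha$ is a function of $S$, the right side equals one. Then $\beta$ is identified as soon as $X_2-X_1$ has mean zero and nonsingular variance under $\mathbb E_0$ with positive probability.

## 6 Conclusion

Unrestricted feedback does not rule out point identification in short binary panels. In regular Logit designs with bounded covariates, and in Probit designs with bounded dispersion of the effect, the slope is identified exactly when some observable subpopulations have arbitrarily rare and non-persistent outcomes. For links with an RV tail, identification requires no knowledge of the link outside the tail, and a simple moment estimator is rate optimal.

Three questions remain. For unbounded covariates we give sufficient conditions only. The Probit result does not cover an unbounded $A$. Finally, the optimal threshold depends on $(\kappa,\gamma,\rho)$, and a data-driven choice would be useful in applications.

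## Appendix A: Proofs

The letters $c$ and $C$ denote positive constants that may change from line to line. We write $a\asymp a'$ when $c\le a/a'\le C$.

### A.1 Proofs for Section 2

**Proof of Theorem 2.1.** Let $(b,\tilde F)$ fit the data with effect $\tilde\alpha$ and $\tilde F\in\mathcal F$. All calculations use this representation. Put $u=\tilde\alpha+X_1'b$ and $v=(X_2-X_1)'b$. There is an $L$ such that $|v|\le L$ on every $B_k$.

**Part 1.** For each fixed $a$,
$$
\mathbb P(Y_2=1\mid Y_1=1,B_k)=\mathbb E[\tilde F(u+v)\mid Y_1=1,B_k]\ge\tilde F(-a-L)\,\mathbb P(u>-a\mid Y_1=1,B_k).
$$
By (5), $\mathbb P(u>-a\mid Y_1=1,B_k)\to0$.

**Part 2.** Define
$$
\theta(S,\tilde\alpha)=\{1-\tilde F(u)\}\,\mathbb E\left[\left.e^{-v}\frac{\tilde F(u+v)}{\tilde F(u)}\,\right|\,S,\tilde\alpha,Y_1=0\right].
$$
By (1), $\mathbb E[(1-Y_1)Y_2e^{-v}\mid S,\tilde\alpha]=\tilde F(u)\theta$. Since $\tilde F(u)=\mathbb P(Y_1=1\mid S,\tilde\alpha)$, Bayes' theorem gives
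$$
\frac{\mathbb E[(1-Y_1)Y_2e^{-v}\mid B_k]}{\mathbb P(Y_1=1\mid B_k)}=\mathbb E[\theta\mid Y_1=1,B_k].
$$
The convergence in (4) is uniform over $|v|\le L$, because the functions are monotone in $v$ and the limit is continuous. Thus, for any $\epsilon>0$, there is an $a$ such that $|\theta-1|\le\epsilon$ when $u\le-a$. When $u>-a$, we have $0\le\theta\le e^L/\tilde F(-a)$. Part 1 now implies $\limsup_k|\mathbb E[\theta\mid Y_1=1,B_k]-1|\le\epsilon$. This proves the first claim.

**Part 3.** Take $\nu\in\mathcal N$ and a tail sequence generating it. The first claim holds for both $b$ and $\beta$. Dividing the two limits gives $\int e^{d'b}\,\mathrm d\nu=\int e^{d'\beta}\,\mathrm d\nu$, because the distributions converging to $\nu$ have a common bounded support. Assumption 2.2(b) then forces $b=\beta$. ∎

### A.2 Proofs for Section 3

We work conditionally on $S=s$ and treat two cases together.

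- **Case L:** $F=\Lambda$ and $\eta=e^{-|m(s)|}$. We may assume $m(s)\le0$, since otherwise we replace $(Y_t,X_t,\alpha)$ by $(1-Y_t,-X_t,-\alpha)$.
- **Case B:** Assumption 5.1(a) holds, $m(S)$ is bounded, and $\eta=1$. This case is used in Section 5.

A path $h$ is an initial segment of $(s,y_1,x_2,y_2,\dots,x_T,y_T)$, and $N(h)$ is its number of outcomes equal to one. The path $(s)$ is said to end in $x_1$. Let $\lambda$ be the measure on paths built from counting measure for outcomes and $Q_t$ for covariates, and let $\mu$ be the distribution of $\alpha$ given $s$.

Let $P^b$ be the model with slope $b$ and the true heterogeneity and feedback. Write $p_b(\alpha,h)$ for its density with respect to $\mu\otimes\lambda$, and set $p_b(h)=\int p_b(\alpha,h)\,\mathrm d\mu$.

**Lemma A.1 (Path probabilities).** *Under Assumption 3.1, uniformly in $s$, $h$, and $b\in\mathbb B$:*

*(a) $p_b(\alpha,h)\ge c\eta^{N(h)}$ when $\alpha-m(s)\in I_1\cup I_2\cup I_3$.*

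*(b) $p_b(h)\asymp\eta^{N(h)}$.*

*(c) $|p_b(h)-p_\beta(h)|\le C\|b-\beta\|\eta^{N(h)}$.*

**Proof.** The density $p_b(\alpha,h)$ is a product of outcome probabilities and feedback densities, and the latter lie in $[1/M,M]$. On the three intervals, $F\ge c\eta$ and $1-F\ge c$. This gives (a) and the lower bound in (b).

In Case L, $\Lambda(\alpha+x'b)\le C\eta e^{|A|}$, so Assumption 3.1(a) gives the upper bound in (b). Part (c) follows because $\log\Lambda$ and $\log(1-\Lambda)$ are 1-Lipschitz. In Case B, the upper bound in (b) is immediate, and (c) holds because a log-concave density is bounded. ∎

**Lemma A.2 (Observationally equivalent models).** *Under Assumption 3.1, in either case, there is a constant $c>0$ with the following property. For almost every $s$ and every $b\in\mathbb B$ with $\delta=\|b-\beta\|\le c\eta^{T-1}$, there is a distribution $\tilde P$ of $(\alpha,h)$ that satisfies (1) with $(b,F)$ and generates the true distribution of the observables given $s$. Moreover, $\frac12P^b\le\tilde P\le\frac32P^b$.*

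**Proof.** Put $D(h)=p_\beta(h)-p_b(h)$. We add to $P^b$ a signed measure that obeys (1) and has observable density $D$. The linearity of these restrictions in the joint distribution is also the basis of the linear programs in Honoré and Tamer (2006) and Bonhomme, Dano, and Graham (2023).

**Part 1.** Fix $\alpha_j\in m(s)+I_j$ for $j=1,2,3$. Define $F_j(x)=F(\alpha_j+x'b)$, $\mathbf F=(F_1,F_2,F_3)'$, and
$$
W=F_2-F_1,\qquad R=(F_3-F_2)/W.
$$
Uniformly, $F_j\le C\eta$, $W\ge c\eta$, and $R\le C$. We claim that, as a function of $v=x'b$ on its bounded range, $|\mathrm dR/\mathrm dv|\asymp\eta$.

In Case L, with $a_j=e^{\alpha_j}$,
$$
R=\frac{a_3-a_2}{a_2-a_1}\cdot\frac{1+a_1e^v}{1+a_3e^v},\qquad
\frac{\mathrm dR}{\mathrm dv}=-\frac{a_3-a_2}{a_2-a_1}\cdot\frac{(a_3-a_1)e^v}{(1+a_3e^v)^2}.
$$
The $a_j$ and their differences are all of order $\eta$, so the claim follows.

In Case B, $\mathrm d\log R/\mathrm dv$ is the $f$-weighted average of $f'/f$ over $[\alpha_2+v,\alpha_3+v]$ minus the corresponding average over $[\alpha_1+v,\alpha_2+v]$. It is continuous and strictly negative, so the claim follows by compactness.

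For small $\delta$, the variance of $X_t'b$ under $Q_t$ is at least $1/(2M)$. Hence, with $\bar R=\int R\,\mathrm dQ_t$,
$$
|R-\bar R|\le C\eta,\qquad \int(R-\bar R)^2\,\mathrm dQ_t\ge c\eta^2. \tag{A.1}
$$

**Part 2.** We construct vectors $\sigma(h)\in\mathbb R^3$ with four properties:

(i) $\sum_j\sigma_j(h)=D(h)$.

(ii) If $h$ ends in $x_t$, then $\sigma_j(h,1)=F_j(x_t)\sigma_j(h)$ and $\sigma_j(h,0)=\{1-F_j(x_t)\}\sigma_j(h)$.

(iii) If $h$ ends in $y_t$ with $t<T$, then $\int\sigma(h,x)\,Q_{t+1}(\mathrm dx\mid h)=\sigma(h)$.

(iv) If $h$ ends in $x_t$ or $y_t$, then $\|\sigma(h)\|\le C\delta\eta^{N(h)-t+1}$.

We use (ii) as a definition. Suppose $h$ ends in $x_t$, satisfies (i) and (iv), and
$$
\mathbf F(x_t)'\sigma(h)=D(h,1). \tag{A.2}
$$
Then (i) and (iv) hold at $(h,0)$ and $(h,1)$, since $D(h,0)+D(h,1)=D(h)$ and $F_j\le C\eta$.

Let $v_1=(1,0,0)'$, $v_2=(-1,1,0)'$, and $v_3=(0,-1,1)'$. Start with $\sigma(s)=v_2D(s,1)/W(x_1)$. Since $D(s)=0$ and $|D(s,1)|\le C\delta\eta$, this satisfies (i), (iv), and (A.2).

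Now let $h$ end in $y_t$ with $t<T$, and write $Q=Q_{t+1}(\cdot\mid h)$. Define
$$
\sigma^0(x)=\sigma(h)+\{D(h,x)-D(h)\}v_1,\qquad
\zeta(x)=\frac{D(h,x,1)-\mathbf F(x)'\sigma^0(x)}{W(x)},\qquad
k=\frac{\int\zeta\,\mathrm dQ}{\int(R-\bar R)^2\,\mathrm dQ},
$$
and
$$
\sigma(h,x)=\sigma^0(x)+\left\{\zeta(x)-k(R(x)-\bar R)^2\right\}v_2+k(R(x)-\bar R)(v_3-\bar Rv_2).
$$
Property (i) holds because the entries of $v_2$ and $v_3$ sum to zero. Property (iii) holds because $\int D(h,x)\,\mathrm dQ=D(h)$ and the last two terms integrate to zero. Equation (A.2) holds at $(h,x)$ because $\mathbf F'v_2=W$ and $\mathbf F'(v_3-\bar Rv_2)=W(R-\bar R)$.

For (iv), put $\Delta=\delta\eta^{N(h)-t+1}$. The induction hypothesis and Lemma A.1(c) give $\|\sigma^0\|\le C\Delta$ and $|D(h,x,1)|\le C\eta\Delta$. Hence $|\zeta|\le C\Delta$. By (A.1), $|k|\le C\Delta/\eta^2$, and therefore $\|\sigma(h,x)\|\le C\Delta/\eta$. This completes the induction.

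**Part 3.** Draw $\alpha_1,\alpha_2,\alpha_3$ independently from $\mu$ conditioned on $m(s)+I_1$, $m(s)+I_2$, and $m(s)+I_3$. Let $\Sigma$ be the expectation of the signed measure on complete paths that places weight $\sigma_j(h)\lambda(\mathrm dh)$ at $\alpha=\alpha_j$.

By (iv) and Assumption 3.1(a), the density of $\Sigma$ with respect to $\mu\otimes\lambda$ is at most $C\delta\eta^{N(h)-T+1}$ in absolute value, and it vanishes outside the three intervals. By Lemma A.1(a), this is at most $p_b(\alpha,h)/2$ when $\delta\le c\eta^{T-1}$ with $c$ small.

Set $\tilde P=P^b+\Sigma$. By (i), its observable density is $p_b+D=p_\beta$, so it is a probability measure. By (ii) and (iii), the marginal density of $\Sigma$ at $(\alpha,h,1)$ equals $F(\alpha+x_t'b)$ times its marginal density at $(\alpha,h)$ whenever $h$ ends in $x_t$. The same is true of $P^b$, so $\tilde P$ satisfies (1) with slope $b$. Every step is measurable in $s$. ∎

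**Lemma A.3 (Telescoping identity).** *Suppose Assumption 2.1 holds with bounded covariates. Let $p_t=F(\alpha+X_t'\beta)$ and $O_t=p_t/(1-p_t)$, and let $g^\circ$ be (6) with $O_1/O_t$ in place of $e^{(X_1-X_t)'b}$. Then*
$$
\mathbb E[g^\circ\mid S,\alpha]=O_1\,\mathbb P(Y_1=0,Y_2=\dots=Y_T=1\mid S,\alpha).
$$

**Proof.** We have $\mathbb E[Y_t/O_t\mid H_t,\alpha]=\mathbb E[1-Y_t\mid H_t,\alpha]$ and
$$
\sum_{t=2}^TY_2\cdots Y_{t-1}(1-Y_t)=1-Y_2\cdots Y_T.
$$
Therefore $\mathbb E[g^\circ\mid S,\alpha]=p_1-O_1\mathbb E[(1-Y_1)(1-Y_2\cdots Y_T)\mid S,\alpha]$. The result follows from $O_1(1-p_1)=p_1$. ∎

**Proof of Theorem 3.1.**

**Part 1.** By Lemma A.1(b), $\min_y\mathbb P(Y_2=y\mid Y_1=y,S)\asymp e^{-|m(S)|}$. Thus $\varrho\asymp\operatorname{ess\,inf}e^{-|m(S)|}$, where both sides may be zero. Applying Lemma A.2 at each $s$ proves (a).

**Part 2.** Let $b\in\mathcal I(\Lambda)$, and apply Lemma A.3 to a Logit model with slope $b$ that fits the data. There $g^\circ=g(b)$, and $p_t\asymp p_1$ along every history. Hence
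$$
0\le\mathbb E[g(b)\mid S,\tilde\alpha]\le Cp_1^T\le C\,\mathbb P(Y_1=\dots=Y_T=1\mid S,\tilde\alpha),
$$
which gives (7). Using (7) for both $b$ and $\beta$, together with Lemma A.1(b), we obtain
$$
|\mathbb E[g(b)-g(\beta)\mid S]|\le C\eta^T\qquad\text{when }m(S)\le0. \tag{A.3}
$$

**Part 3.** Suppose $\delta=\|b-\beta\|>0$. Put $\omega=(b-\beta)/\delta$ and $U_t=\omega'(X_t-X_1)$. Consider $s$ with $m(s)\le0$ and $\omega'X_1\le\min_{x\in\mathcal X}\omega'x+\epsilon$, so that $-\epsilon\le U_t\le2M$. Assumption 3.2(b) gives $1/M\le\int U_2^2\,\mathrm dQ_2\le2M\int U_2^+\,\mathrm dQ_2+\epsilon^2$. For small $\epsilon$, therefore,
$$
\int U_2^+\,\mathrm dQ_2\ge\frac1{4M^2}. \tag{A.4}
$$
Next,
$$
g(b)-g(\beta)=(1-Y_1)\sum_{t=2}^TY_2\cdots Y_t\,e^{(X_1-X_t)'\beta}\left(1-e^{-\delta U_t}\right)\ge\delta(1-Y_1)Y_2\left(cU_2^+-C\epsilon\right).
$$
By Lemma A.1(b) and (A.4), $\mathbb E[g(b)-g(\beta)\mid S=s]\ge c\delta\eta$ for a small fixed $\epsilon$. Combining this with (A.3) yields $\delta\le C\eta^{T-1}$.

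When $m(s)>0$, the same argument applies after relabeling, with $\omega'X_1$ near its maximum. By Assumption 3.2(a), the required events for $X_1$ have positive probability given $m(S)$. Thus $\delta\le Ce^{-(T-1)|m(S)|}$ almost surely, and Part 1 gives (b). ∎

### A.3 Proofs for Section 4

**Proof of Theorem 4.1.** All constants are uniform over $\mathcal P$.

**Part 1.** Assumption 4.1(c) implies $p_t\le Ce^\alpha$. By Assumption 4.1(b), for $0\le j\le T$,
$$
\mathbb E[e^{j\alpha}\mathbf 1\{Z>z\}]\le Cz^{-\kappa-j\gamma}. \tag{A.5}
$$
Let $L$ bound $|X_t'\beta|$. If $\alpha\le-L$, then $O_1\le Ce^\alpha$ and $|g(\beta)-g^\circ|\le Ce^{\rho\alpha}Y_2$, where the last difference is zero if $\rho=\infty$. Lemma A.3 then gives
$$
|\mathbb E[g(\beta)\mid S,\alpha]|\le Ce^{(1+r)\alpha}.
$$
The same bound holds for $\alpha>-L$ because $g$ is bounded. Since $1+r\le T$, (A.5) yields $\|G(\beta)\|\le C\xi_nz_n^{-\gamma r}$.

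**Part 2.** In $G(b)-G(\beta)$, the term with $t=2$ has norm at least $\xi_n\|b-\beta\|/M$ by Assumption 4.1(d). The terms with $t\ge3$ contain $Y_2Y_3$, so by (A.5) their total norm is at most $C\xi_nz_n^{-\gamma}\|b-\beta\|$. For $z_n\ge z_0$, it follows that
$$
\|G(b)-G(\beta)\|\ge c\xi_n\|b-\beta\|. \tag{A.6}
$$

**Part 3.** Expand each exponential in (6) as a power series in $b$. For a multi-index $j$, the coefficient of $b^j/j!$ in $w(S)g(b)\mathbf 1\{Z>z_n\}$ has norm at most $C(2M)^{|j|}(Y_1+Y_2)\mathbf 1\{Z>z_n\}$. By (A.5), its centered sample mean has $L^2$ norm at most $C(2M)^{|j|}\sqrt{\xi_n/n}$. Summing the series by Minkowski's inequality gives
$$
\mathbb E\sup_{b\in\mathbb B}\|\bar g(b)-G(b)\|^2\le C\xi_n/n. \tag{A.7}
$$
The same argument applies to the derivative in $b$.

Since $\|\bar g(\hat\beta)\|\le\|\bar g(\beta)\|$, we have
$$
\|G(\hat\beta)-G(\beta)\|\le2\|G(\beta)\|+2\sup_{b\in\mathbb B}\|\bar g(b)-G(b)\|.
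$$
Part 1, (A.6), and (A.7) now prove (a).

**Part 4.** Under the conditions of (b), $z_n\to\infty$ and $\hat\beta$ is consistent. By (A.5), $\Gamma_n$, $\Omega_n$, and the second derivatives of $G/\xi_n$ are bounded. By (A.6), the smallest singular value of $\Gamma_n$ is bounded away from zero. The derivative version of (A.7) gives $\xi_n^{-1}\partial\bar g(b)/\partial b'=\Gamma_n+o_p(1)$, uniformly over shrinking neighborhoods of $\beta$. Expanding the first-order condition,
$$
\sqrt{n\xi_n}(\hat\beta-\beta)=-\left\{(\Gamma_n'\Gamma_n)^{-1}\Gamma_n'+o_p(1)\right\}\sqrt{n/\xi_n}\,\bar g(\beta).
$$
By Part 1, $\sqrt{n/\xi_n}\,G(\beta)\to0$. The summands of $\bar g(\beta)$ are bounded and $n\xi_n\to\infty$, so the Lindeberg condition holds. Thus $\sqrt{n/\xi_n}\,\Omega_n^{-1/2}\bar g(\beta)\xrightarrow{d}N(0,I_J)$. The eigenvalues of $V_n$ are bounded and bounded away from zero, and (b) follows. ∎

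**Proof of Theorem 4.2.**

**Part 1.** Define a baseline model $P_0$ with $F=\Lambda$ and a nonzero slope $\beta_0\in\operatorname{int}\mathbb B$. Let $\mathbb P(Z>z)=z^{-\kappa}$, let $A$ be uniform on $\{-1,0,1\}$, and let each $X_t$ be uniform on $\mathcal X=\{0,\iota_1,\dots,\iota_K\}$, independently of one another and of past outcomes. Set $S=(Z,X_1)$ and $\alpha=-\gamma\log Z+A$. Assumption 3.1 holds with $\eta=Z^{-\gamma}$.

We check Assumption 4.1(d) for any model, with any slope $\beta\in\mathbb B$, in which
$$
\mathbb P(X_1=x,Y_1=0,X_2=\bar x,Y_2=1,Z>z)\ge cz^{-\kappa-\gamma}\qquad\text{for all }x,\bar x\in\mathcal X. \tag{A.8}
$$
Take the coordinate of $w$ for which $x$ minimizes $x'(b-\beta)$ over $\mathcal X$. All terms in the expectation then have the same sign, and some $\bar x$ satisfies $(\bar x-x)'(b-\beta)\ge\|b-\beta\|_\infty$. This gives (d) for large $M$. Since $P_0$ satisfies (A.8), it belongs to $\mathcal P$.

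For small $\delta>0$, we construct a model $P_1$ with slope $b$ and a cutoff $z_\delta\asymp\delta^{-1/(\gamma r)}$ such that:

(i) $\|b-\beta_0\|\asymp\delta$, and $P_1$ satisfies Assumption 4.1(a)–(c).

(ii) $S$ has the same distribution in both models, and so do all observables given $S$ when $Z\le z_\delta$.

(iii) When $Z>z_\delta$, the models share the distribution of the effect and the covariate process, and their log odds differ by at most $C\delta$.

Properties (ii) and (iii) imply (A.8), so $P_1\in\mathcal P$.

**Part 2.** Suppose $\rho\ge T-1$. Take $F=\Lambda$ and $b=\beta_0+\delta\iota_1$, and define $z_\delta$ by $\delta=cz_\delta^{-\gamma(T-1)}$, with $c$ from Lemma A.2. For $Z\le z_\delta$, use the distribution $\tilde P$ in that lemma, under which $A$ remains in $\{-1,0,1\}$. For $Z>z_\delta$, use $P^b$. Properties (i)–(iii) hold.

**Part 3.** Suppose $\rho<T-1$. We bend the link far in its tail, in the manner of the lower bound for tail indices of Hall and Welsh (1984). Let $\tau=\rho^{-1}\log(1/\delta)$, $b=(1+\delta)\beta_0$, and $\tilde F=\Lambda\circ\ell$, where
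$$
\ell(u)=u-\frac{\delta}{1+\delta}(u+\tau)^+.
$$
The function $\ell$ is continuous and strictly increasing. Also $|\ell(u)-u|\le\delta e^{\rho(u+\tau)}/\rho=e^{\rho u}/\rho$, so Assumption 4.1(c) holds for $M\ge1/\rho$.

Put $L_0=1+\max_{x\in\mathcal X}|x'\beta_0|$ and $z_\delta=e^{(\tau-L_0)/\gamma}$, and keep the covariate process of $P_0$.

For $Z\le z_\delta$, set $\tilde\alpha=\alpha+\delta(\alpha+\tau)$. Here $u=\alpha+X_t'\beta_0\ge-\tau$, so
$$
\ell(\tilde\alpha+X_t'b)=\ell\{u+\delta(u+\tau)\}=u.
$$
Moreover, $|\tilde\alpha-\alpha|\le\delta(\tau+1)$ is bounded.

For $Z>z_\delta$, set $\tilde\alpha=\alpha$. Then $\tilde\alpha+X_t'b+\tau\le C$, so $|\ell(\tilde\alpha+X_t'b)-u|\le C\delta$. Properties (i)–(iii) again hold.

**Part 4.** The Kullback–Leibler divergence between Bernoulli distributions with log odds $u$ and $u+v$ is at most $v^2e^{u+|v|}/2$. By (ii), (iii), the chain rule, and the data processing inequality, the divergence between the two observable distributions is at most
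$$
C\delta^2\,\mathbb E[Z^{-\gamma}\mathbf 1\{Z>z_\delta\}]\le C\delta^{2+(\kappa+\gamma)/(\gamma r)}.
$$
Take $\delta$ to be a small multiple of $n^{-\gamma r/(2\gamma r+\gamma+\kappa)}$. The divergence for the full sample is then at most one. Every test between two such distributions has maximal error probability at least $e^{-1}/4$ (Tsybakov, 2009, Theorem 2.2). Hence every estimator has error at least $\|b-\beta_0\|/2$ with that probability under $P_0$ or $P_1$. ∎

### A.4 Proofs for Section 5

**Proof of Theorem 5.1.** Since $A$ and the covariates are bounded, $\varrho>0$ if and only if $m(S)$ is essentially bounded. In that case, Lemma A.2 in Case B gives a ball in $\mathcal I(F)$.

Now suppose $m(S)$ is unbounded below. The other tail is handled by relabeling. Suppose $b\in\mathcal I(F)$ with effect $\tilde\alpha$ and $\delta=\|b-\beta\|>0$. Put $\omega=(b-\beta)/\delta$, and fix a small $\epsilon>0$.

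**Part 1.** By Assumption 3.2(a), we may choose $s$ outside any given null set with $\omega'X_1\le\min_{x\in\mathcal X}\omega'x+\epsilon$ and $m(s)$ arbitrarily negative. The bound (A.4) holds for $Q=Q_2(\cdot\mid s,1)$. Hence there is $c_1>0$, not depending on $\epsilon$ or $s$, such that $Q\{\omega'(X_2-X_1)\ge c_1\}\ge c_1$.

Cover $\mathcal X$ by finitely many sets of diameter at most $\epsilon$. We obtain a set $E$ of diameter at most $\epsilon$ on which $\omega'(x-X_1)\ge c_1$ and for which $Q(E)\ge c_\epsilon>0$, where $c_\epsilon$ does not depend on $s$. Fix $x\in E$ and put $d=x-X_1$.

**Part 2.** Let $\bar a=\operatorname{ess\,sup}A$ and $\bar u=m(s)+\bar a+X_1'\beta$. Define the observable probabilities
$$
p=\mathbb P(Y_1=1,X_2\in E\mid s),\qquad q=\mathbb P(Y_2=1\mid Y_1=1,X_2\in E,s).
$$
The true model gives $q\le F(\bar u+d'\beta+\epsilon\|\beta\|)$. By Assumption 5.1(b) and (c), for sufficiently negative $m(s)$ it also gives
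$$
p\ge M^{-1}c_\epsilon\,\mathbb P(A>\bar a-\epsilon)F(\bar u-\epsilon)\ge2F(\bar u-2\epsilon).
$$

**Part 3.** In the competing model,
$$
\mathbb P(Y_1=1,\ \tilde\alpha+X_1'b\le\bar u-2\epsilon\mid s)\le F(\bar u-2\epsilon)\le p/2.
$$
By Bayes' theorem, $\tilde\alpha+X_1'b>\bar u-2\epsilon$ with probability at least $1/2$ given $(Y_1=1,X_2\in E,s)$. For sufficiently negative $m(s)$, therefore,
$$
q\ge\tfrac12F(\bar u-2\epsilon+d'b-\epsilon\|b\|)\ge F(\bar u-3\epsilon+d'b-\epsilon\|b\|).
$$
Comparing the two bounds on $q$ yields $c_1\delta\le d'(b-\beta)\le\epsilon(3+\|b\|+\|\beta\|)$. This fails for small $\epsilon$, so $b=\beta$. ∎

**Proof of Theorem 5.2.** Let $b$ fit the data with effect $\tilde\alpha$. Put $u=\alpha+X_1'\beta$, $\tilde u=\tilde\alpha+X_1'b$, and $d=X_2-X_1$. Expectations involving $\tilde u$ are taken in the competing model. We may restrict attention to values of $S$ at which the right side of (8) is finite.

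**Part 1.** Bayes' theorem, applied in each model, gives
$$
\mathbb E_0e^{\tilde u}=\frac{\mathbb P(Y_1=1\mid S)}{\mathbb P(Y_1=0\mid S)}=\mathbb E_0e^{u}.
$$
Let $q=\mathbb P(Y_2=1\mid S,Y_1=0,X_2)$. The function $\Lambda(u+v)$ is convex in $e^{-u}$ and concave in $e^u$. Jensen's inequality in the two models gives
$$
\frac{e^{d'\beta}}{\mathbb E_0[e^{-u}\mid X_2]}\le\frac q{1-q}\le e^{d'b}\,\mathbb E_0[e^{\tilde u}\mid X_2].
$$
Thus $e^{d'(\beta-b)}\le\mathbb E_0[e^{-u}\mid X_2]\,\mathbb E_0[e^{\tilde u}\mid X_2]$. Taking square roots and applying the Cauchy–Schwarz inequality,
$$
\left(\mathbb E_0e^{d'(\beta-b)/2}\right)^2\le\mathbb E_0e^{-u}\,\mathbb E_0e^{\tilde u}=\mathbb E_0e^{-u}\,\mathbb E_0e^{u}.
$$
The factors involving $X_1'\beta$ cancel, which proves (8).

**Part 2.** Put $A=\alpha-m(S)$. The ratio of $1-\Lambda(u)$ to its value at $A=0$ lies in $[e^{-|A|},e^{|A|}]$. By condition (a) and Jensen's inequality,
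$$
\mathbb E_0e^{\pm A}\le\frac{\mathbb E[e^{2|A|}\mid S]}{\mathbb E[e^{-|A|}\mid S]}\le M^{3/2}.
$$
The right side of (8) is therefore at most $M^3$. If $b\ne\beta$, this contradicts condition (b) with $\omega=(\beta-b)/2$. ∎
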